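\documentclass[10pt]{article}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem*{Th*}{Theorem}
\newtheorem{Th}{Theorem}[section]
\newtheorem{Prop}{Proposition}[section]
\newtheorem{Lem}{Lemma}[section]
\newtheorem{Coro}{Corollary}[section]
\newtheorem{Def}{Definition}[section]
\newtheorem{Rem}{Remark}[section]

\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\A}{\mathcal{A}}
\newcommand{\K}{\mathcal{K}}
\newcommand{\W}{\mathcal{W}}
\newcommand{\TT}{\mathcal{T}}
\newcommand{\FL}{\mathcal{F}L}
\newcommand{\iso}{\operatorname{Iso}}
\newcommand{\Tor}{\operatorname{Tor}}
\newcommand{\tr}{\operatorname{tr}}
\newcommand{\re}{\operatorname{Re}}
\newcommand{\im}{\operatorname{Im}}

\begin{document}

\title{Arnold-Liouville theorem in sequence spaces and the focusing NLS equation below $L^2$}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

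\begin{abstract}
We prove an Arnold-Liouville theorem for infinite families of commuting analytic Hamiltonians on weighted $\ell^p$ spaces, without smallness, smoothing, or majorant assumptions. We use it to extend the theorem of Kappeler and Topalov on the periodic focusing NLS equation from $L^2$ to all Fourier-Lebesgue spaces $\FL^{s,p}$ with $s\ge0$ and $1<p<\infty$. The condition $s\ge 0$ is sharp.
\end{abstract}

\section{Introduction}

Consider $n$ Poisson commuting functions on a symplectic manifold of dimension $2n$. By the Arnold-Liouville theorem \cite{Arn}, a compact, connected, regular level set is a torus, and it has a neighborhood with action-angle coordinates. If elliptic singularities are allowed, one obtains canonical coordinates $z_n$ in which the integrals depend only on the actions $|z_n|^2$ (\cite{El}). These are called {\em Birkhoff coordinates}.

Kappeler and Topalov proved an infinite dimensional version for one equation, the focusing nonlinear Schr\"odinger (fNLS) equation
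\begin{equation}\label{eq:nls}
i\partial_tu=-\partial_x^2u-2|u|^2u,\qquad x\in\R/\Z.
\end{equation}
Its Hamiltonian is $\mathcal H=\int_0^1(|\partial_xu|^2-|u|^4)\,dx$, and its flow preserves the {\em periodic spectrum} of $u$, that is, the spectrum on $\R/2\Z$ of the Zakharov-Shabat (ZS) operator
\[
L(u)=i\sigma_3\partial_x+V,\qquad
\sigma_3=\begin{pmatrix}1&0\\0&-1\end{pmatrix},\quad
V=i\begin{pmatrix}0&u\\ \bar u&0\end{pmatrix}.
\]
Let $\iso(\psi)$ be the set of potentials with the same periodic spectrum as $\psi$, and $\iso_o(\psi)$ its connected component through $\psi$. A union of such components is called {\em saturated}.

\begin{Th*}[{\cite[Theorem 1.1]{KT}}]
If $\psi\in L^2$ has simple periodic spectrum, then a saturated neighborhood of $\iso_o(\psi)$ in $L^2$ carries real analytic Birkhoff coordinates for \eqref{eq:nls}. They restrict to real analytic coordinates on $H^N$ for every integer $N\ge0$.
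\end{Th*}

The proof in \cite{KT} builds the angles from differentials on the spectral curve, and so is tied to the equation. We improve the result in two ways. We prove a general theorem that involves no Lax operator or spectral curve, and we use it to treat fNLS potentials of infinite mass.

We begin with the general setting. Given $1<p<\infty$ and weights $w_n>0$, let $E$ be the real Banach space of complex sequences $u=(u_n)_{n\in\Z}$ with $\|u\|:=\|(w_nu_n)\|_{\ell^p}<\infty$. Let $E_*$ be its dual for the pairing $\langle\xi,\eta\rangle=\re\sum\bar\xi_n\eta_n$. We set
\[
\omega(\xi,\eta)=\langle2i\xi,\eta\rangle,\qquad X_F=-\tfrac i2\nabla F,\qquad\{F,G\}=dF(X_G),
\]
so that $\{u_n,\bar u_n\}=-i$. Denote by $\A$ the Banach algebra of real linear operators, given by infinite matrices, that are bounded on both $E$ and $E_*$. It is closed under transposition. A {\em chart} is a real analytic diffeomorphism between open subsets of $E$ whose differential is an analytic map into the invertible elements of $\A$. For $E=\ell^2$ every real analytic diffeomorphism is a chart. A chart is {\em canonical} if it preserves $\omega$.

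\begin{Def}
A {\em commuting family} on an open subset of $E$ is a sequence $F=(F_n)_{n\in\Z}$ of real analytic functions whose gradients are analytic maps into $E$ and which satisfy $\{F_n,F_m\}=0$. A point is {\em regular} if near it there is a chart $\zeta$, not necessarily canonical, such that every $F_n-|\zeta_n|^2$ is constant.
\end{Def}

In finite dimensions this covers the points where $dF$ is onto and the elliptic points. In infinite dimensions the two cases cannot be separated, because the tori
\[
\Tor(z)=\{z'\in E\,|\,|z_n'|=|z_n|\ \forall n\in\Z\}
\]
are compact and their weighted radii tend to zero. Our first main result is the following.

\begin{Th}\label{th:general}
Let $F$ be a commuting family and let $\K\ne\emptyset$ be a compact connected set of regular points. Assume that $F$ is constant on $\K$ and that $\K$ is invariant under the flows of all $X_{F_n}$. Then there is a canonical chart $\Psi:\W\to W$ on a connected neighborhood $\W$ of $\K$ with the following properties.
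\begin{itemize}
\item[(i)] $\Psi$ maps each level set of $F|_\W$ onto a torus $\Tor(z)$, and $\K$ is one of these level sets.
\item[(ii)] Every $C^1$ function on $\W$ that commutes with all $F_n$ depends only on the actions $I_n=|z_n|^2$, where $z=\Psi(u)$.
\end{itemize}
\end{Th}

\begin{Rem}
The theorem applies to every compact component of a level set that consists of regular points. Conversely, if Birkhoff coordinates exist, then their actions form a commuting family for which all points are regular.
\end{Rem}

We now return to \eqref{eq:nls} and identify $u=\sum u_ne^{-2\pi inx}$ with $(u_n)_{n\in\Z}$. Let $\ell^{s,p}$ be the space $E$ with weights $\langle n\rangle^s=(1+|n|)^s$. Let $\FL^{s,p}$ be the corresponding space of distributions, and put $\FL^p=\FL^{0,p}$. Thus $\FL^{s,2}=H^s$, while for $p>2$ the space $\FL^p$ is larger than $L^2$. The value $p=\infty$ is critical for the scaling of \eqref{eq:nls}. The periodic spectrum is defined on $\FL^p$ in Section \ref{sec:ZS}, and isospectral sets are taken in $\FL^p$. Following \cite{KLT}, we call a potential {\em standard} if its non-real periodic eigenvalues are simple and its real ones are double.

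\begin{Th}\label{th:nls}
Let $2\le p<\infty$ and let $\psi\in\FL^p$ be standard. Then $\iso_o(\psi)$ is compact. There are a saturated neighborhood $\W$ of it in $\FL^p$ and a real analytic diffeomorphism $\Psi:\W\to W$ onto an open subset of $\ell^p$ such that:
\begin{itemize}
\item[(NF1)] $\Psi$ is canonical, and $\Psi(\iso_o(u))=\Tor(\Psi(u))$ for all $u\in\W$.
\item[(NF2)] For all real $s\ge0$ and $p'\le t\le p$, the map $\Psi:\W\cap\FL^{s,t}\to W\cap\ell^{s,t}$ is a real analytic diffeomorphism.
\item[(NF3)] $\mathcal H\circ\Psi^{-1}$ is real analytic on $W\cap\ell^{1,2}$ and depends only on the actions.
\end{itemize}
\end{Th}

Potentials with simple spectrum are standard. Up to sign conventions, the theorem of \cite{KT} is therefore contained in the case $p=2$, $s\in\Z_{\ge0}$. Taking $p=\max(t,t')$ covers every space $\FL^{s,t}$ with $s\ge0$ and $1<t<\infty$. Standard potentials are dense in all these spaces, since they are dense in every $H^N$ (\cite{KLT}).

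\begin{Coro}\label{coro}
Let $2\le p<\infty$. For an open dense set of initial data in $\FL^p$, the solution of the Wick ordered equation $i\partial_tu=-\partial_x^2u-2(|u|^2-2\int_0^1|u|^2dx)u$ is an almost periodic function $\R\to\FL^p$.
\end{Coro}

For $s<0$ the conclusion of Theorem \ref{th:nls} fails on every open set, in the following sense.

\begin{Prop}\label{prop:sharp}
There is a set of trigonometric polynomials, dense in $\FL^{s,p}$ for all $s<0$ and $1<p<\infty$, none of which has an $L^2$-neighborhood with a canonical chart in which the periodic spectrum depends only on the actions.
\end{Prop}

\noindent{\em Method of proof:} There are three main ingredients.

\medskip
(1) Averaging over a cube: As in \cite{El,KP}, we average the symplectic form over rotations and apply Moser's method. Treating the circles one at a time gives an infinite series that has to be summed. We join the identity to each element of the infinite torus by a segment in the cube $[-\pi,\pi]^\infty$. Since $\ell^\infty$ acts boundedly on $E$, this gives a bounded homotopy operator at once.

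\medskip
(2) Regularity of the fNLS integrals: We use the critical values of the discriminant, as in \cite{LM}. To write them as $|\zeta_n|^2$ we restrict $L(u)$ to its two dimensional spectral subspaces, an idea from \cite{Ka,KP}. The finitely many remaining integrals are handled by Liouville's theorem for entire functions.

\medskip
(3) Compactness and smoothness: Compactness of $\iso_o(\psi)$ comes from the perturbation determinant, following \cite{KVZ,OW}. Property (NF2) follows from translation invariance and needs no further spectral asymptotics.

\medskip
\noindent{\em Additional comments:} The endpoints $p=1$ and $p=\infty$ are not covered, and Theorem \ref{th:nls} makes no claim at potentials that are not standard.

\medskip
\noindent{\em Related work:} For the defocusing equation, global Birkhoff coordinates on $L^2$ are constructed in \cite{GK}, and extensions to Fourier-Lebesgue spaces in \cite{Mo} and, near zero, in \cite{Ma}. Small focusing potentials are treated in \cite{KLTZ}. Proposition \ref{prop:sharp} builds on the obstruction at constant potentials found in \cite{KT2}. The general result closest to Theorem \ref{th:general} is that of Kuksin and Perelman \cite{KP}, who also consider integrals $|\zeta_n|^2$. They work near an equilibrium and assume that $\zeta-\mathrm{id}$ is smoothing and majorant analytic. Further theorems near an equilibrium, under majorant analyticity, are in \cite{BM,BS}. A local theorem away from the origin, with majorant norms in an $\ell^\infty$ topology, is in \cite{BMP}.

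\medskip
\noindent{\em Organization of the paper:} Section \ref{sec:setup} collects the calculus that we need. Theorem \ref{th:general} is proved in Sections \ref{sec:rotations} and \ref{sec:general}. Sections \ref{sec:ZS} and \ref{sec:integrals} verify its hypotheses for the fNLS equation, and Section \ref{sec:nls} proves the remaining results. Two auxiliary lemmas are in the Appendix.

\section{Setup}\label{sec:setup}

Real analytic maps are extended to the complexification $E\times E$, in which $\zeta$ and $\bar\zeta$ are independent and which carries the maximum of the two norms. Bounds on a ball $B(u,r)$ always refer to the complex ball. By Cauchy's formula, a locally bounded map into $E$, $E_*$, $\ell^\infty$ or $\A$ with analytic entries is analytic. The space $E_0$ of finite sequences, spanned over $\C$ by the unit vectors $e_n$, is dense in $E$ and $E_*$.

\medskip
\noindent{\em Forms:} A 1-form is an analytic map $\beta$ into $E$, and $d\beta$ is the matrix $D\beta-D\beta^T$. A 2-form is an analytic map $\Omega$ into the antisymmetric elements of $\A$, and we write $\Omega(\xi,\eta)=\langle\Omega\xi,\eta\rangle$. It is {\em closed} if it is closed on all finite dimensional affine subspaces with directions in $E_0$. The form $\omega$ is closed and invertible in every chart. For closed $\Omega$ and an analytic vector field $Y$, Cartan's formula is the matrix identity
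\begin{equation}\label{eq:cartan}
d(\Omega Y)=\partial_Y\Omega+\Omega\,DY-(\Omega\,DY)^T.
\end{equation}

\begin{Lem}\label{lem:moser}
Let $\Omega_t$ be closed invertible 2-forms and $\beta_t$ 1-forms, analytic also in $t$, with $d\beta_t=-\partial_t\Omega_t$. Then the flow $\phi_t$ of $Y_t=\Omega_t^{-1}\beta_t$ consists of charts, and $\phi_t^*\Omega_t=\Omega_0$.
\end{Lem}

\begin{proof}[Proof of Lemma \ref{lem:moser}]
The operator $\Omega_tDY_t$ is bounded on $E$. By \eqref{eq:cartan} so is its transpose. Hence $DY_t$ is analytic into $\A$, and the variational equation for $D\phi_t$ can be solved in $\A$. By \eqref{eq:cartan} the $t$-derivative of $D\phi_t^T\,\Omega_t(\phi_t)D\phi_t$ vanishes.
\end{proof}

\begin{Lem}\label{lem:division}
Let $\beta$ be analytic into $E$ and bounded by $b$ on $B(u,r)$. Assume that at real points $\bar\zeta_n\beta_n(\zeta)$ is always real, or always imaginary, or invariant under rotations of $\zeta_n$. Then on $B(u,r/4)$ the quotient $\beta_n/\zeta_n$ is analytic and bounded by $4b/r$.
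\end{Lem}

\begin{proof}[Proof of Lemma \ref{lem:division}]
This is clear where $w_n|\zeta_n|\ge r/4$. If $B(u,r/4)$ contains any other point, then $w_n|u_n|<r/2$, so $B(u,r)$ contains a real point with $\zeta_n=0$. Expanding there in $\zeta_n$ and $\bar\zeta_n$, we see that $\beta_n$ vanishes on the complex hyperplane $\zeta_n=0$. Now apply the maximum principle to $\beta_n/\zeta_n$ on the disk of radius $r/(2w_n)$ in the variable $\zeta_n$, centered at the given point.
\end{proof}

For $q\in E_0$, let $\Lambda_q$ be the real span of the vectors $q_ne_n$.

\begin{Lem}\label{lem:isotropy}
For an invertible 2-form $\Omega$ on an open set, the following are equivalent:
\begin{itemize}
\item[(a)] $\langle\Omega^{-1}\zeta_me_m,\zeta_ne_n\rangle\equiv0$ for all $m,n$, that is, the functions $|\zeta_n|^2$ commute;
\item[(b)] $\Omega(i\zeta_me_m,i\zeta_ne_n)\equiv0$ for all $m,n$.
\end{itemize}
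In this case $\Omega(q)$ maps $i\Lambda_q$ onto $\Lambda_q$ for every $q\in E_0$ in the open set.
\end{Lem}

\begin{proof}[Proof of Lemma \ref{lem:isotropy}]
Assume (a) and put $\xi=\Omega(q)^{-1}q_me_m$. If $q_n\neq0$, then $\xi_n\in i\R q_n$. If $q_n=0$, differentiating (a) in $\zeta_n$ gives $\xi_n=0$. Hence $\Omega(q)^{-1}\Lambda_q\subseteq i\Lambda_q$, with equality because the dimensions agree. This gives (b) at $q$, and by density everywhere. The converse is symmetric.
\end{proof}

\noindent{\em Flows:} Near a regular point of a commuting family, and for real $\theta\in\ell^\infty$, the series
\[
X_\theta:=\sum_n\theta_nX_{F_n}=-i\,D\zeta^T(\theta\zeta),\qquad\theta\zeta=(\theta_n\zeta_n)_{n\in\Z},
\]
converges to an analytic vector field. Let $g_\theta$ be its time-one map, where defined. It is canonical by Lemma \ref{lem:moser} and preserves $F$, so these maps commute. The partial sums of the series are locally uniformly Lipschitz, so their flows converge to that of $X_\theta$. Hence, for $\K$ as in Theorem \ref{th:general}, each $g_\theta$ preserves $\K$ and is defined near $\K$.

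\section{Rotations near a regular point}\label{sec:rotations}

Let $\psi$ be a regular point. Subtracting constants, we may assume that $F_n=|\zeta_n|^2$ near $\psi$. Let $\Omega$ be the form $\omega$ in the chart $\zeta$. It satisfies both conditions of Lemma \ref{lem:isotropy}.

Given a small $\delta>0$, truncate $\zeta(\psi)$ to a point $q\in E_0$ with $\|\zeta(\psi)-q\|<\delta$. Let $S$ be the support of $q$ and $T=\Z\setminus S$, so that $E=\C^S\times E_T$. For real $\theta\in\ell^\infty(T)$, the rotation $\rho_\theta\zeta=e^{i\theta}\zeta$ fixes $q$. In this Section the constants $C,r>0$ do not depend on $\delta$ or $q$.

\begin{Prop}\label{prop:average}
On $B(q,r)$ there is an isotopy of charts $\phi_t$, $0\le t\le1$, with $\phi_0=\mathrm{id}$ and $\|(D\phi_t)^{\pm1}\|_\A\le C$, which fixes $q$ and preserves every $|\zeta_n|$, such that $(\phi_1)_*\Omega$ is invariant under all $\rho_\theta$.
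\end{Prop}

\begin{proof}[Proof of Proposition \ref{prop:average}]
Let $d\theta$ be the product of the uniform probability measures on $[-\pi,\pi]^T$. Define, entry by entry,
\[
\overline\Omega=\int\rho_\theta^*\Omega\,d\theta,\qquad
\beta=\int\!\!\int_0^1\rho_{t\theta}^*\big(\Omega\, i\theta\zeta\big)\,dt\,d\theta .
\]
The rotations are isometries of $E$ and $E_*$, and $\|\theta\zeta\|\le\pi\|\zeta-q\|$. Hence both forms are analytic, with $\|\overline\Omega\|_\A\le C$ and $\|\beta\|\le C\|\zeta-q\|$. The form $\overline\Omega$ is closed and invariant. By \eqref{eq:cartan} we have $d\beta=\overline\Omega-\Omega$. By Lemma \ref{lem:isotropy}(b), $\langle\beta,i\zeta_ne_n\rangle=0$ for all $n\in\Z$, and the forms $\Omega_t=\Omega+t(\overline\Omega-\Omega)$ again satisfy (b).

We claim that $\Omega_t(q)^{-1}$ is uniformly bounded. Differentiating (b) in $\zeta_m$ and $\zeta_n$ shows that the block $\Omega_{mn}(q)$ vanishes for distinct $m,n\in T$. Therefore $J=\Omega(q)-\overline\Omega(q)$ consists of the two blocks of $\Omega(q)$ between $\C^S$ and $E_T$. Since $\Omega(q)(i\Lambda_q)=\Lambda_q\subseteq\C^S$, the operator $J$ annihilates $i\Lambda_q$. By antisymmetry its range is orthogonal to $i\Lambda_q$. In particular $JE_T\subseteq\Lambda_q$, and the range of $P=\Omega(q)^{-1}J$ is orthogonal to $\Lambda_q$. Thus $P$ maps
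\[
E\to i\Lambda_q\oplus E_T\to i\Lambda_q\to0 .
\]
So $P^3=0$ and $\Omega_t(q)^{-1}=(1+tP+t^2P^2)\Omega(q)^{-1}$, which proves the claim. By Cauchy's estimate, $\Omega_t^{-1}$ is uniformly bounded on a ball $B(q,r)$.

Let $\phi_t$ be the flow of $Y_t=-\Omega_t^{-1}\beta$. Since $\|Y_t\|\le C\|\zeta-q\|$, it exists up to $t=1$ on a smaller ball of uniform radius. Lemma \ref{lem:moser} and its proof give $\phi_1^*\overline\Omega=\Omega$ and the bounds on $D\phi_t$. For $\zeta\in E_0$ we have $\Omega_t^{-1}\zeta_ne_n\in i\Lambda_\zeta$ by Lemma \ref{lem:isotropy}, so
\[
\langle Y_t,\zeta_ne_n\rangle=\langle\beta,\Omega_t^{-1}\zeta_ne_n\rangle=0 .
\]
By density, $Y_t$ preserves every $|\zeta_n|$.
\end{proof}

Replace $\zeta$ by $\phi_1\circ\zeta$. Then $\Omega$ is invariant, $F_n=|\zeta_n|^2$ still holds, and $\|\zeta(\psi)-q\|\le C\delta$. We view $\rho_\theta$ as a map of the phase space and denote by $\TT$ the compact orbit $\{\rho_\theta\psi\}$.

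\begin{Prop}\label{prop:local}
If $\delta$ is small, there is a chart $(s,z)\in\C^S\times E_T$, defined on a ball in $E$ that contains $\TT$, with the following properties.
\begin{itemize}
\item[(i)] $\omega=\omega_S+\omega_T$, where $\omega_S$ is a constant form in $s$ and $\omega_T$ is the standard form in $z$. The map $\rho_\theta$ fixes $s$ and multiplies $z_n$ by $e^{\pm i\theta_n}$.
\item[(ii)] For $u$ near $\TT$ there is a linear map $A(u):\ell^\infty(T)\to\ell^\infty$ with $\rho_\theta u=g_{A(u)\theta}u$.
\item[(iii)] Two points near $\TT$ with the same value of $F$ have the same $|z_n|$ for all $n\in T$.
\item[(iv)] The $s$-components of $X_{F_m}(\psi)$, $m\in S$, form a basis of a Lagrangian subspace of $(\C^S,\omega_S)$.
\end{itemize}
\end{Prop}

\begin{proof}[Proof of Proposition \ref{prop:local}]
(i) Apply Lemma \ref{lem:moser} to $(1-t)\Omega+t\Omega(q)$, using the radial primitive of $\Omega-\Omega(q)$ centered at $q$. On a ball of uniform radius this gives an equivariant chart in which the form is the constant $\Omega(q)$. This form is the sum of a form on $\C^S$ and of multiples $c_n$ of the standard form in the planes $n\in T$, with $C^{-1}\le|c_n|\le C$. Rescale these coordinates, and conjugate those with $c_n<0$. As $\TT$ has diameter at most $C\delta$, the domain contains a ball around $\TT$.

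(ii) By Lemmas \ref{lem:isotropy}(b) and \ref{lem:division}, $\Omega\,i\theta\zeta=2(A\theta)\zeta$ for a bounded real sequence $A\theta$. This says that the generator of $\rho_{t\theta}$ equals $X_{A\theta}$. The coefficients $A\theta$ are invariant under rotations because $\Omega$ is, and (ii) follows. On a ball of radius $C\delta$ about $q$ we have $\|(\Omega-\Omega(q))i\theta\zeta\|\le C\delta^2\|\theta\|_\infty$. So Lemma \ref{lem:division} also gives
\begin{equation}\label{eq:A}
\big|(A(\psi)\theta)_n+c_n\theta_n\big|\le C\delta\|\theta\|_\infty,\qquad n\in T .
\end{equation}

(iii) The two points are joined near $\TT$ by a path $e^{it\theta}\zeta$, where $\theta\in\ell^\infty(\Z)$ and $\theta_m$ is small for $m\in S$. The Hamiltonian vector field of $|z_n|^2$ is $\pm i\zeta_ne_n$. By Lemma \ref{lem:isotropy}(b), $|z_n|^2$ is constant along the path.

(iv) Let $X=\sum_{m\in S}a_mX_{F_m}$. Since $F_m$ is invariant under rotations, $X$ preserves all $|z_n|$. By Lemma \ref{lem:division}, the $z$-component of $X(\psi)$ is the generator of some $\rho_{t\theta}$ at $\psi$. We choose $\theta_n=0$ whenever $\zeta_n(\psi)=0$. The form $\omega_T$ vanishes on pairs of such generators, so the $s$-components are isotropic.

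Suppose that the $s$-component of $X(\psi)$ is zero. Then $X(\psi)=X_{A(\psi)\theta}(\psi)$, that is, $a\zeta=(A\theta)\zeta$ at $\psi$. Hence $(A(\psi)\theta)_n=0$ whenever $\theta_n\ne0$. By \eqref{eq:A} we get $\theta=0$, and therefore $a=0$.
\end{proof}

\section{Proof of Theorem \ref{th:general}}\label{sec:general}

Fix $\psi\in\K$, apply Proposition \ref{prop:local}, and put $y=(F_m)_{m\in S}$. Choose a Lagrangian subspace of $\C^S$ transversal to the one in Proposition \ref{prop:local}(iv). Let $\Sigma$ be the submanifold on which $s-s(\psi)$ lies in this subspace. Then $\Sigma$ is invariant under rotations and $\omega|_\Sigma=\omega_T$. Near $\TT$, the fields $X_{F_m}$, $m\in S$, are transversal to $\Sigma$, and $(y,z)$ are coordinates on $\Sigma$.

Let $\sigma(y,z)$ be the corresponding parametrization. Its domain $U$ is the union of the rotations of a small ball about $(y(\psi),z(\psi))$, and we shrink this ball when needed. For $x\in\R^S$ in any fixed bounded set, define
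\begin{equation}\label{eq:flowout}
\Phi(x,y,z)=g_x\sigma(y,z).
\end{equation}
The field $\partial_{x_m}$ corresponds to $X_{F_m}$, and $g_x$ is canonical. Hence
\[
\Phi^*\omega=\sum_{m\in S}dx_m\wedge dy_m+\omega_T .
\]
The gradients of the $F_m$ lie in $E\cap E_*$. So at $x=0$, in the chart $(s,z)$, the differential $D\Phi$ lies in $\A$ and differs from the identity by an operator of finite rank. By the last formula it is invertible in $\A$. Thus $\Phi$ is locally a chart.

\begin{Lem}\label{lem:lattice}
One has $\K=\bigcup_{x\in\R^S}g_x\TT$, and $\mathcal L=\{x\,|\,g_x\psi\in\TT\}$ is a lattice of full rank in $\R^S$.
\end{Lem}

\begin{proof}[Proof of Lemma \ref{lem:lattice}]
By Proposition \ref{prop:local}(ii) and (iii), the points of $\K$ near $\psi$ have the form $g_x\rho_\theta\psi=g_xg_{A(\psi)\theta}\psi$ with $x$ small. The same argument applies at every point of $\K$. So the orbits of the abelian group $\{g_\theta\}$ are open in $\K$, and $\K$ is a single orbit. The subgroup of all $g_xg_{A(\psi)\theta}$ has an open orbit through $\psi$, and its other orbits are translates of this one. Hence it also acts transitively, which is the first claim.

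The set $\mathcal L$ is a group, and $g_x\TT$ meets $g_{x'}\TT$ only if $x-x'\in\mathcal L$, in which case the two sets coincide. By transversality to $\Sigma$, the group $\mathcal L$ is discrete. The open subsets $\bigcup_{|x|<c}g_x\TT$ of $\K$ exhaust this compact set as $c\to\infty$, so $\R^S/\mathcal L$ is compact.
\end{proof}

\begin{Lem}\label{lem:action}
For each $\tau\in\mathcal L$ there is a rotation invariant analytic function $J$ on $U$, with gradient analytic into $E$ and with $\partial_yJ=\tau$ on $\TT$, whose time-one map $\mathcal R$ on $\R^S\times U$ satisfies $\Phi\circ\mathcal R=\Phi$.
\end{Lem}

\begin{proof}[Proof of Lemma \ref{lem:action}]
The canonical map $g_\tau$ preserves $\TT$ and $F$. By Proposition \ref{prop:local}(iii) it preserves every $|z_n|$ near $\TT$, so it commutes with rotations. By transversality there is a small invariant analytic function $a(y,z)\in\R^S$, zero on $\TT$, with
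\[
g_{\tau+a}\sigma(y,z)=\sigma(y,z').
\]
By Lemma \ref{lem:division}, the quotients $z_n'/z_n$ are analytic and uniformly bounded. They are invariant and have modulus one. Thus $z'=e^{i\vartheta}z$, where $\vartheta$ is an invariant analytic map into real $\ell^\infty$ with $\|\vartheta\|_\infty\le\pi$ on $\TT$.

The fields $X_{F_m}$ are analytic into $E_*$, and hence so is $g_{\tau+a}u-u$. The chart $(s,z)$ has a convex domain and a differential bounded on $E_*$. Therefore $z'-z$ is analytic into $E_*$. Multiplying by the bounded sequence $\vartheta/(e^{i\vartheta}-1)$, we find that $\vartheta z$ is analytic into $E_*$ as well. So the 1-form
\[
\gamma=(\tau+a)\cdot dy+\sum_{n\in T}\vartheta_n\,d|z_n|^2
\]
is analytic into $E\cap E_*$.

The map $\mathcal R(x,y,z)=(x+\tau+a,\,y,\,e^{-i\vartheta}z)$ satisfies $\Phi\circ\mathcal R=\Phi$, so it preserves $\Phi^*\omega$. This means
\[
0=\sum_{m\in S}da_m\wedge dy_m+\sum_{n\in T}d\vartheta_n\wedge d|z_n|^2=d\gamma .
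\]
Let $J$ be a primitive of $\gamma$ on the ball that generates $U$. Rotation orbits meet this ball in connected sets, along which $\gamma$ vanishes. So $J$ extends to an invariant function on $U$. Its time-one map is $\mathcal R$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{th:general}]
Let $J=(J_m)_{m\in S}$ be the functions that Lemma \ref{lem:action} attaches to a basis of $\mathcal L$. They commute, and $(J,z)$ are coordinates on $U$. Repeat the construction \eqref{eq:flowout} on $\R^S\times U$, with $J$ in place of $y$, and compose with $\Phi$. This gives a map $\Theta(\phi,J,z)$ that is locally a chart, has period one in each $\phi_m$, and satisfies
\[
\Theta^*\omega=\sum_{m\in S} d\phi_m\wedge dJ_m+\omega_T .
\]
By Lemma \ref{lem:lattice}, it maps the compact set $(\R/\Z)^S\times\TT$ bijectively onto $\K$. It is therefore injective once $U$ is small enough. Add constants so that $J_m>0$, and put
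\[
z_m=\sqrt{J_m/2\pi}\;e^{-2\pi i\phi_m},\qquad m\in S .
\]
Then $\Psi=(z_n)_{n\in\Z}$ is a canonical chart on the range $\W$ of $\Theta$.

Each torus of this chart consists of the points $g_x\rho_\theta u$ for one $u\in\Sigma$. By Proposition \ref{prop:local}(ii), it lies in one orbit of the flows of the $X_\theta$. This proves (ii) and shows that $F$ is constant on tori. Conversely, $F$ determines $y$ and, by Proposition \ref{prop:local}(iii), all $|z_n|$ with $n\in T$. It therefore determines $J$, which proves (i).
\end{proof}

\begin{Rem}\label{rem:circles}
Let $\zeta$ be the chart originally given at $\psi$, let $u$ be close to $\psi$, and let $n\in T$. Then $z_n(u)=0$ if and only if $\zeta_n(u)=0$. The isotopy of Proposition \ref{prop:average} deforms the $z_n$-circle through $u$, within the level set of $F$, into the $\zeta_n$-circle through $u$, possibly with reversed orientation.
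\end{Rem}

\section{ZS operators with potentials in $\FL^p$}\label{sec:ZS}

From now on $E=\ell^p=\FL^p$ with $2\le p<\infty$. Then $E_*\subseteq\ell^2\subseteq E$, so the bracket of any two analytic functions is defined and analytic. A dot denotes $\partial_\lambda$.

\medskip
\noindent{\em Monodromy matrix:} For $u\in L^2$, let $M(\lambda)$ be the fundamental matrix of $L(u)f=\lambda f$ at $x=1$. Put $\Delta=\tr M$ and $M_0=M-\Delta/2$. We use the following known facts (\cite{GK,KLT} for (Z1) and \cite[Part I, Chapter III]{FT} for (Z2)).
\begin{itemize}
\item[(Z1)] $M$ is analytic in $(\lambda,u,\bar u)$, and continuous under weak convergence in $L^2$, locally uniformly in $\lambda$. One has $\det M=1$ and, at real points, $M(\bar\lambda)^*=M(\lambda)^{-1}$. The periodic eigenvalues, with algebraic multiplicities, are the zeros of $\Delta^2-4=-4\det M_0$.
\item[(Z2)] There is a constant $c_0\ne0$ such that for all constant matrices $A,B$,
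\[
\{\tr AM(\lambda),\tr BM(\mu)\}=\frac{c_0}{\lambda-\mu}\tr\big(AM(\mu)BM(\lambda)-AM(\lambda)BM(\mu)\big).
\]
\end{itemize}
In particular $\{\Delta(\lambda),\Delta(\mu)\}=0$ and
\begin{equation}\label{eq:lax}
\{M(\lambda),\Delta(\mu)\}=c_0\,\frac{[M_0(\mu),M_0(\lambda)]}{\lambda-\mu}.
\end{equation}

\noindent{\em Resolvent:} In the basis $(e^{-i\pi jx},0)$, $(0,e^{i\pi jx})$, $j\in\Z$, the operator $R=(\lambda-L(0))^{-1}$ is diagonal with entries $R_j=(\lambda-\pi j)^{-1}$. The $2\times2$ blocks of $V$ are
\[
V_{jk}=v_{(j+k)/2},\qquad v_m=i\begin{pmatrix}0&u_m\\ \bar u_m&0\end{pmatrix},
\]
with $V_{jk}=0$ for odd $j+k$. Let $\Pi=\{\lambda\,|\,\operatorname{dist}(\lambda,\pi\Z)\ge\pi/4\}$. For $\lambda\in\Pi$ and $0\le a<1/p$,
\begin{equation}\label{eq:conv}
\sum_j|R_j|^{1-a}|R_{2m-j}|\le C|R_m|^{1-a}\log(2+|R_m|^{-1}),
\end{equation}
and the right side is bounded in $\ell^{p'}$ uniformly in $\lambda$. Hence
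\[
\eta=\eta(\lambda,u):=\sum_{j,k}|R_j||V_{jk}||R_k|\le C\|u\| .
\]
By the density of $E_0$, $\eta\to0$ as $\lambda\to\infty$ in $\Pi$, uniformly on compact sets of potentials. In the next two lemmas $u$ and $\bar u$ may be independent, and the constants depend on $p$ and on a bound for $\|u\|$.

\begin{Lem}\label{lem:resolvent}
Let $a=1/(2p)$. If $\lambda\in\Pi$ and $\eta$ is small, then the Neumann series for $G=(\lambda-L(u))^{-1}$ converges, and $\Gamma=G-R$ satisfies
\[
\sum_{j,k}|\Gamma_{jk}|\le C\eta,\qquad|\Gamma_{jk}|\le C|R_j||R_k|,\qquad
\sum_{j,k}\big(|R_j|^{-a}+|R_k|^{-a}\big)|\Gamma_{jk}|\le C .
\]
\end{Lem}

\begin{proof}[Proof of Lemma \ref{lem:resolvent}]
Replace all entries by their absolute values. Then $RVR:\ell^\infty\to\ell^1$ has norm at most $\eta$, while $V:\ell^1\to\ell^p$ and $VR:\ell^\infty\to\ell^\infty$ are bounded. Group the terms of the series as $(RVR)V(RVR)\cdots$, with a last factor $VR$ if needed. This gives the first bound. The second follows from $\Gamma=R(V+VRV+V\Gamma V)R$, since the middle factor has bounded entries. The third follows from $\Gamma=RVR+RV\Gamma=RVR+\Gamma VR$, from \eqref{eq:conv}, and from H\"older's inequality.
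\end{proof}

Let $B$ be the restriction of $R^{1/2}VR^{1/2}$ to even indices. Its Hilbert-Schmidt norm satisfies $\|B\|_{HS}^2\le C\eta$. We write $\det_2$ for the regularized determinant (\cite{Si}).

\begin{Lem}\label{lem:extension}
$M$ extends analytically to $\C\times\FL^p$. On $\Pi$,
\begin{equation}\label{eq:det}
\Delta-2=(2\cos\lambda-2)\det\nolimits_2(1-B).
\end{equation}
If $\eta$ is small, then
\begin{equation}\label{eq:asym}
|\Delta-2\cos\lambda|+|M_0+i\sigma_3\sin\lambda|\le C\eta\,e^{|\im\lambda|}.
\end{equation}
\end{Lem}

\begin{proof}[Proof of Lemma \ref{lem:extension}]
First let $u$ be smooth and $\eta$ small. Even indices correspond to functions of period one. The Green's function of this problem with pole at $0$ jumps there by $i\sigma_3$, so its one-sided limits are $(1-M)^{-1}i\sigma_3$ and $M(1-M)^{-1}i\sigma_3$. Their mean is
\begin{equation}\label{eq:green}
\frac{iM_0\sigma_3}{2-\Delta}=\frac12\cot\frac\lambda2+\sum_{j,k\ \rm even}\Gamma_{jk}.
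\end{equation}
The same computation applies at any base point $x$, with monodromy matrix $M^x$. Since $d\Delta=\int_0^1\tr(M^x i\sigma_3\,dV)\,dx$, it gives
\begin{equation}\label{eq:dDelta}
d\log(\Delta-2)=-\sum_{j,k\ \rm even}\tr(\Gamma_{jk}\,dV_{kj})=d\log\det\nolimits_2(1-B).
\end{equation}
Integrating from $u=0$ proves \eqref{eq:det}, first for small $\eta$ and then on $\Pi$ by analyticity. The right sides of \eqref{eq:det} and \eqref{eq:green} are analytic near any point of $\FL^p$ when $\lambda$ lies on a large circle $|\lambda|=(k+\frac12)\pi$. Cauchy's formula on these circles gives the extension. The bound \eqref{eq:asym} follows from \eqref{eq:det}, \eqref{eq:green} and Lemma \ref{lem:resolvent}.
\end{proof}

By density, the identities in (Z1) and (Z2) hold on $\FL^p$. We define the periodic spectrum on $\FL^p$ as the zeros of $\Delta^2-4$. By \eqref{eq:asym} and Liouville's theorem, two potentials are isospectral exactly when they have the same $\Delta$.

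\begin{Lem}\label{lem:compact}
For every $\psi\in\FL^p$ the set $\iso_o(\psi)$ is compact.
\end{Lem}

\begin{proof}[Proof of Lemma \ref{lem:compact}]
Let $\lambda=\pi(n+i\kappa)$ with $\kappa\ge1$, and put
\[
s_n(u)=\sum_m\frac{\kappa|u_m|^2}{\kappa^2+(n-m)^2},\qquad
h_n=\frac{\log(2+|n|/\kappa)}{\kappa+|n|}.
\]
Then $\|B\|_{HS}^2\le C\sum_mh_{n-m}|u_m|^2\le C(h*s)_n$. The last step holds because $h$ changes by a bounded factor over distances of order $\kappa$. Odd powers of $B$ have trace zero. So for $\|B\|_{HS}\le1$,
\[
\det\nolimits_2(1-B)-1=-\tfrac12\tr B^2+O(\|B\|_{HS}^4),\qquad
-\tfrac12\tr B^2=\frac12\cot\frac\lambda2\sum_m\frac{|u_m|^2}{\lambda-\pi m}.
\]
By \eqref{eq:det}, the numbers $\alpha_n=-2\pi\im\big[\tan\frac\lambda2\,(\det_2(1-B)-1)\big]$ are constant on $\iso(\psi)$. As long as $h*s$ is uniformly small, they satisfy
\begin{equation}\label{eq:boot}
|s_n-\alpha_n|\le C(h*s)_n^2
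\end{equation}
with an absolute constant $C$. By Young's inequality, $\|h*s\|_{\ell^p}\le C\kappa^{-1/p}\|s\|_{\ell^{p/2}}$, and $\|s(\psi)\|_{\ell^{p/2}}\le b$ for some $b>0$ independent of $\kappa$.

Fix $\kappa$ so large that on the ball $\|s\|_{\ell^{p/2}}\le4b$ the estimate \eqref{eq:boot} applies, and the map $s\mapsto C(h*s)^2$ is a contraction with values of norm at most $b$. Then $\|\alpha\|_{\ell^{p/2}}\le2b$. On $\iso(\psi)$, the bound $\|s\|_{\ell^{p/2}}\le4b$ therefore implies $\|s\|_{\ell^{p/2}}\le3b$. By connectedness, this bound holds on all of $\iso_o(\psi)$.

The map $s\mapsto|\alpha|+C(h*s)^2$ is an order preserving contraction of the nonnegative part of the ball. Let $s^*$ be its fixed point. Iterating \eqref{eq:boot} gives $s(u)\le s^*$, and so $|u_n|^2\le\kappa s_n^*$, for all $u\in\iso_o(\psi)$. A closed set dominated by one sequence in $\ell^p$ is compact.
\end{proof}

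\noindent{\em Double points:} Call $\mu_0$ a {\em double point} of $u$ if $M_0(\mu_0)=0$ and $\det\dot M_0(\mu_0)\ne0$. Since $M$ is unitary on $\R$, every real double eigenvalue is a double point. For potentials whose $M$ is close to that of $u$ near $\mu_0$, the function $\Delta$ has a unique critical point $\mu$ near $\mu_0$.

Let $N_\pm$ be the two nilpotent eigenmatrices of the commutator with $\dot M_0(\mu)$. We choose them analytically in $\dot M_0(\mu)$, with $\tr N_+N_-=1$. At $\mu$ we have $\tr(M_0\dot M_0)=\Delta\dot\Delta/2=0$, and hence
\begin{equation}\label{eq:xi}
M_0(\mu)=\xi_+N_++\xi_-N_-,\qquad\Delta(\mu)^2/4-1=\xi_+\xi_- .
\end{equation}
If $\mu_0$ is real, we take $N_-=N_+^*$, so that $\xi_-=-\bar\xi_+$.

\begin{Lem}\label{lem:double}
At $u$ one has $\{\xi_+,\xi_-\}\ne0$. Moreover, at $u$ the functions $\xi_\pm$ commute with the entries of $M(\mu_0')$, and with the functions $\xi_\pm'$, for any other double point $\mu_0'$.
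\end{Lem}

\begin{proof}[Proof of Lemma \ref{lem:double}]
At $u$ we have $d\xi_\pm=\tr(N_\mp\,dM(\mu_0))$. The right side of (Z2) vanishes when $M(\lambda)$ and $M(\mu)$ are scalar and $\lambda\ne\mu$. For $\mu=\mu_0$ and $\lambda\to\mu_0$ it tends to $\pm c_0\tr([A,B]\dot M_0(\mu_0))$, which is not zero for $A=N_-$ and $B=N_+$.
\end{proof}

\section{The integrals near $\iso_o(\psi)$}\label{sec:integrals}

Let $\psi$ be standard and $\K=\iso_o(\psi)$. Write $\tau_hu=u(\cdot+h)$.

\begin{Lem}\label{lem:gap}
For every $\varepsilon>0$ there are $r>0$ and $N$ such that the following holds on the complex $r$-neighborhood of $\K$. For $|n|>N$, the function $\Delta$ has a simple critical point $\mu_n$ near $n\pi$. There is an analytic map $\zeta$ into $\ell^p$, with $\zeta_n=u_n$ for $|n|\le N$ and $\|D\zeta-1\|_\A\le\varepsilon$, such that
\[
F_n:=1-\Delta(\mu_n)^2/4=|\zeta_n|^2,\qquad\zeta_n\circ\tau_h=e^{-2\pi inh}\zeta_n\qquad(|n|>N).
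\]
On $\K$ one has $\|(\zeta_n)_{|n|>N}\|\le r$.
\end{Lem}

\begin{proof}[Proof of Lemma \ref{lem:gap}]
Let $\eta_0>0$ be small. By Lemma \ref{lem:compact} we can choose $r$ and $N$ so that $\eta\le\eta_0$ on the circles $|\lambda-n\pi|=\pi/4$, $|n|>N$. This bound then also holds for $tu$, $0\le t\le1$. Integrating over the $n$th circle, define the $2\times2$ matrices
\[
P_n=\frac1{2\pi i}\oint G_{nn}\,d\lambda,\quad
T_n=\frac1{2\pi i}\oint(\lambda-n\pi)G_{nn}\,d\lambda,\quad
H_n=P_n^{-1/2}T_nP_n^{-1/2}.
\]
By Lemma \ref{lem:resolvent}, $P_n=1+O(\eta_0)$ and $T_n=O(\eta_0)$. By \eqref{eq:asym}, the circle encloses two eigenvalues. For $u\in L^2$, the matrix $P_n^{-1}T_n$ represents $L-n\pi$ on the range of the Riesz projector, in the basis obtained by projecting the two $n$th basis vectors. So these two eigenvalues are those of $n\pi+H_n$. By density this holds for all $u$.

Let $\sigma_1$ be the matrix that exchanges the two components. In our basis $L^T=\sigma_1L\sigma_1$, and at real points $L^*=\sigma_3L\sigma_3$. The matrix $H_n$ inherits both symmetries. Hence
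\[
H_n=\begin{pmatrix}b_n&ih_n\\ i\bar h_n&b_n\end{pmatrix},
\]
with $b_n$ real at real points. Translation conjugates $L$ by a diagonal operator, which gives $h_n\circ\tau_h=e^{-2\pi inh}h_n$.

Put $\nu=\lambda-n\pi$. In the disk we have
\[
1-\Delta^2/4=\big((\nu-b_n)^2+h_n\bar h_n\big)q_n(\nu),\qquad q_n=\nu^{-2}\sin^2\nu+O(\eta_0).
\]
The critical value near $\nu=0$ of $((\nu-b)^2+s)q(\nu)$ depends analytically on $b$, on $s$, and on the boundary values of $q$ in $L^1$. It vanishes for $s=0$, and its $s$-derivative there is $q(b)$. So it equals $sQ(b,s,q)$, with $Q$ analytic and close to $1$. Set $\zeta_n=h_nQ(b_n,h_n\bar h_n,q_n)^{1/2}$. Both identities in the Lemma then hold.

It remains to estimate $D\zeta$. We have $dG_{nn}=\sum_{j,k}G_{nj}\,dV_{jk}\,G_{kn}$, and $d\Delta$ is given by \eqref{eq:dDelta}. In both sums, $u_m$ and $\bar u_m$ enter only through the terms with $j+k=2m$. By Lemma \ref{lem:resolvent} and \eqref{eq:conv}, on the $n$th circle the derivatives of $G_{nn}-\nu^{-2}v_n$ and of $\Delta$ in $u_m$ and $\bar u_m$ are bounded by numbers $k_{nm}$ with
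\begin{equation}\label{eq:kernel}
k_{nm}\le C\,\frac{\log(2+|n-m|)}{\langle n-m\rangle},\quad
\sum_m\langle n-m\rangle^ak_{nm}\le C,\quad\sum_mk_{nm}\le C\eta_0 .
\end{equation}
These bounds survive averaging over the circle. By the chain rule they also hold for the derivatives of $P_n$, $T_n-v_n$, $H_n-v_n$ and $\zeta_n-u_n$. By Lemma \ref{lem:kernel}, $\|D\zeta-1\|_\A\le\varepsilon$ if $\eta_0$ is small. Integrating $D\zeta$ along the segment from $0$ to $u$ shows that $\zeta$ is bounded in $\ell^p$, and hence analytic. As $\zeta(\K)$ is compact, the last claim holds after enlarging $N$.
\end{proof}

Fix a small $\varepsilon$. By \eqref{eq:asym} and Rouch\'e's theorem, $4N+2$ eigenvalues lie outside the disks with $|n|>N$. So at most $2N+1$ real double eigenvalues of $\psi$ lie outside these disks. Label them by a set $\mathcal D\subseteq\{|n|\le N\}$. For $n\in\mathcal D$, let $\mu_n$ be the nearby critical point, let $\xi_n$ be the function $\xi_+$ in \eqref{eq:xi}, defined near any given point of $\K$, and put
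\[
F_n=1-\Delta(\mu_n)^2/4=|\xi_n|^2 .
\]
Let $\mathcal N$ be the set of the remaining indices $|n|\le N$. For $n\in\mathcal N$ put $F_n=\Delta(\mu_n)$, where the $\mu_n$ are fixed real numbers. We choose them so that they are not eigenvalues of $\psi$ and so that all the $\mu_n$, $n\in\Z$, are distinct on $\K$.

Every $dF_n$ is a multiple of $d\Delta(\lambda)$ at $\lambda=\mu_n$. So $F$ is a commuting family near $\K$ whose flows preserve $\Delta$, and $F$ is constant on isospectral sets.

\begin{Lem}\label{lem:independent}
If $u\in\K$, $\theta\in\ell^\infty$ and $X_\theta(u)=0$, then $\theta_n=0$ for all $n\in\mathcal N$.
\end{Lem}

\begin{proof}[Proof of Lemma \ref{lem:independent}]
Write $\theta_ndF_n=\theta_n'\,d\Delta(\mu_n)$, so that $\theta'\in\ell^\infty$. By \eqref{eq:lax}, the traceless matrix
\[
Z(\lambda)=\sum_n\theta_n'\frac{M_0(\mu_n)}{\lambda-\mu_n}
\]
commutes with $M_0(\lambda)$. For $|n|>N$ the point $\mu_n$ is real, so the operator norm of $M_0(\mu_n)$ is $|\zeta_n|$. As $\zeta\in\ell^p$, the series converges, and $Z\to0$ on the circles $|\lambda|=(k+\frac12)\pi$ as $k\to\infty$.

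A zero of $M_0$ is a multiple eigenvalue. Since $u$ is standard, the zeros of $M_0$ are simple and lie among the $\mu_n$, and $Z$ has no pole at them. Hence $Z=fM_0$, where the scalar function $f$ has at most simple poles at the $\mu_n$ and no others.

By \eqref{eq:asym}, Cauchy's estimate and Rouch\'e's theorem, $\dot\Delta$ has $2N+1$ zeros besides the $\mu_n$ with $|n|>N$. Multiply $\dot\Delta$ by a rational function, equal to $1$ at infinity, that replaces these zeros by the $\mu_n$ with $|n|\le N$. Call the result $\chi$. On the large circles $|\chi|\le C|M_0|$, so the entire function $f\chi$ tends to zero there. Thus $f=0$ and $Z=0$. Since $M_0(\mu_n)\ne0$ for $n\in\mathcal N$, the claim follows.
\end{proof}

\begin{Prop}\label{prop:regular}
Every $u\in\K$ is a regular point of $F$.
\end{Prop}

\begin{proof}[Proof of Proposition \ref{prop:regular}]
In this proof $m$ always denotes an index with $|m|>N$. Suppose that a real covector at $u$ of the form
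\[
\alpha=\sum_{n\in\mathcal N}a_n\,dF_n+\sum_{n\in\mathcal D}\re(\bar a_n\,d\xi_n)
\]
vanishes on the common kernel of the $d\zeta_m$. We show that all $a_n$ are zero.

We first claim that the Hamiltonian vector $X$ of $\alpha$ satisfies
\begin{equation}\label{eq:rot}
d\zeta_m(X)=i\beta_m\zeta_m\quad\text{for some real }\beta\in\ell^\infty .
\end{equation}
Each $X_{F_n}$ preserves all $|\zeta_m|$. By Lemma \ref{lem:division} it satisfies \eqref{eq:rot} near $u$, with $\beta$ analytic into $\ell^\infty$. This covers the first sum.

For $n\in\mathcal D$ we have $X_{F_n}(u)=0$. By Lemma \ref{lem:double}, the range of $A_n=DX_{F_n}(u)$ is the plane spanned by the Hamiltonian vectors of $\re\xi_n$ and $\im\xi_n$. If $\zeta_m(u)\ne0$, the coefficient $\beta_m$ of $X_{F_n}$ vanishes at $u$, and differentiation gives $d\zeta_m(A_nv)=i\,d\beta_m(v)\,\zeta_m$. If $\zeta_m(u)=0$, then $\mu_m$ is a double point. Comparing the two expressions for the Hessian of $F_m$ shows that $d\zeta_m$ is a combination of the corresponding $d\xi_\pm$. So $d\zeta_m(A_nv)=0$ by Lemma \ref{lem:double}. This proves \eqref{eq:rot}.

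Next let $\theta\in\ell^\infty$ be supported on $|m|>N$. In the chart $\zeta$, on the ball $B(\zeta(u),r/2)$, the field $X_\theta$ equals
\[
-D\zeta\,i\,D\zeta^T(\theta\zeta)=-i\theta\zeta+O(\varepsilon r\|\theta\|_\infty).
\]
By Lemma \ref{lem:division}, it satisfies \eqref{eq:rot} with $\|\beta+\theta\|_\infty\le C\varepsilon\|\theta\|_\infty$, where $C$ is absolute. Since $\varepsilon$ is small, we can choose $\theta$ so that every $d\zeta_m$ annihilates $X+X_\theta(u)$.

The covector $\alpha'=\alpha+\sum\theta_mdF_m$ still vanishes on the common kernel of the $d\zeta_m$. So its gradient is $D\zeta^Tv$ with $v$ supported on $|m|>N$. By the choice of $\theta$, all components $|m|>N$ of $D\zeta\,i\,D\zeta^Tv$ vanish. As $D\zeta$ is close to $1$, we get $v=0$ and $\alpha'=0$.

For $n\in\mathcal D$, differentiating $dF_k(X_{F_n})=0$ at $u$ gives $dF_k\circ A_n=0$ for all $k\in\Z$. Evaluating $\alpha'$ on the range of $A_n$ and using Lemma \ref{lem:double}, we obtain $a_n=0$. Lemma \ref{lem:independent} now gives $a_n=0$ for $n\in\mathcal N$.

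Thus the differentials of $F_n$ ($n\in\mathcal N$) and of $\re\xi_n$, $\im\xi_n$ ($n\in\mathcal D$) are independent on the common kernel of the $d\zeta_m$, which has dimension $4N+2$. Complete them by real linear functions $x_n$, $n\in\mathcal N$, of $(u_k)_{|k|\le N}$. Replace $\zeta_n$ by $\xi_n$ for $n\in\mathcal D$, and by $\sqrt{F_n+3}\,e^{ix_n}$ for $n\in\mathcal N$. This changes finitely many rows of $D\zeta$ by elements of $E_*$, and the new differential is invertible in $\A$. The result is the required chart.
\end{proof}

\section{Proof of Theorem \ref{th:nls}}\label{sec:nls}

\begin{proof}[Proof of Theorem \ref{th:nls}]
By Lemma \ref{lem:compact} and Proposition \ref{prop:regular}, Theorem \ref{th:general} applies to $F$ and $\K=\iso_o(\psi)$. It gives a canonical chart $\Psi:\W\to W$.

(NF1) By Theorem \ref{th:general}(ii), $\Delta$ is constant on tori. Since $F$ is constant on isospectral sets, $\iso(u)\cap\W$ is exactly the torus through $u$. This set is compact, connected, and open in $\iso(u)$. So it equals $\iso_o(u)$, and $\W$ is saturated.

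(NF2) The translations $\tau_h$ are canonical and preserve each set $\iso_o(u)$. They therefore commute with the rotations of the $z_n$, and act on each torus as a continuous one-parameter group of rotations with period one. Hence
\[
z_n\circ\tau_h=e^{-2\pi ik_nh}z_n,\qquad k_n\in\Z .
\]
The integer $k_n$ is constant because the set $\{z_n\ne0\}$ is connected.

We claim that $|k_n|=|n|+O(1)$. Take $u$ near $\psi$ with all $z_n(u)\ne0$, and let $|n|$ be large. Let $W_{nm}$ be the winding number of $\zeta_n$ along the $z_m$-circle through $u$. By Remark \ref{rem:circles}, $W_{nm}=\pm\delta_{nm}$ for $m\in T$. For each of the finitely many $m\in S$, the field $X_{I_m}$ preserves $|\zeta_n|$. By Lemma \ref{lem:division}, it turns $\zeta_n$ with a speed bounded independently of $n$. So $W_{nm}=O(1)$. Computing the winding number of $\zeta_n$ along $h\mapsto\tau_hu$ gives $n=\sum_mW_{nm}k_m=\pm k_n+O(1)$, as claimed.

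Lemma \ref{lem:translation}, applied to $\Psi$ and $\Psi^{-1}$, now proves (NF2) for $t=p$. In particular, both maps send finite sequences to rapidly decreasing ones. Their differentials lie in $\A$, so by interpolation they are locally bounded on $\ell^t$ for $p'\le t\le p$. Integrating from a nearby finite sequence shows that both maps are locally bounded, and hence analytic, in $\ell^t$. A second application of Lemma \ref{lem:translation} completes the proof of (NF2).

(NF3) Analyticity follows from (NF2). Smooth solutions of \eqref{eq:nls} are isospectral, so $\{I_n,\mathcal H\}=0$ at smooth points of $\W$. Rotations preserve smoothness by (NF2), so $\mathcal H$ is constant on tori of smooth potentials. By density and continuity, it is constant on all tori in $H^1$.
\end{proof}

\begin{proof}[Proof of Corollary \ref{coro}]
The union of the sets $\W$ is open and dense. The Wick ordered equation is locally well-posed in $\FL^p$, with a continuous solution map (\cite{GH}). For smooth data its Hamiltonian is $\mathcal H+2\|u\|_{L^2}^4$, which depends only on the actions by the argument for (NF3). So the flow preserves tori and commutes with rotations, first for smooth data and then, by density, on $\W$. On each torus it is therefore a one-parameter group of rotations $z_n\mapsto e^{-i\omega_nt}z_n$. Its orbits are almost periodic in $\ell^p$, and $\Psi^{-1}$ is continuous on the compact torus.
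\end{proof}

\begin{proof}[Proof of Proposition \ref{prop:sharp}]
For a constant potential $c\in(\pi,2\pi)$ one has $\Delta=2\cos\sqrt{\lambda^2+c^2}$ and $M(\mu_0)=-1$ at $\mu_0=i\sqrt{c^2-\pi^2}$. So $\mu_0$ is a non-real double point.

Whenever a potential has a non-real double point $\mu_0$, the conjugate $\bar\mu_0$ is another one, and $d\bar\xi_\pm$ are combinations of entries of $dM(\bar\mu_0)$. Lemma \ref{lem:double} then gives
\begin{equation}\label{eq:ff}
\nu:=\{\xi_+,\xi_-\}\ne0,\qquad\{\xi_\pm,\bar\xi_+\}=\{\xi_\pm,\bar\xi_-\}=0 .
\end{equation}
Hence the differential of $\xi=(\xi_+,\xi_-)$ at $c$ maps some real four dimensional space $Y$ of trigonometric polynomials onto $\C^2$.

Let $u$ be any trigonometric polynomial. By the weak continuity in (Z1), $\xi(e^{-2\pi ikx}u+c+y)\to\xi(c+y)$ as $k\to\infty$, uniformly for $y$ in a small ball of $Y$. By degree theory, for large $k$ the left side has a zero $y_k$ in this ball. Multiplication by $e^{2\pi ikx}$ only shifts $\lambda$ by a real number and multiplies $M$ by $\pm1$. So
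\[
u^{(k)}=u+(c+y_k)e^{2\pi ikx}
\]
has a non-real double point. Moreover, $u^{(k)}\to u$ in $\FL^{s,p}$ for every $s<0$.

By \eqref{eq:xi}, the function $H=2\re(\bar\nu\xi_+\xi_-)$ near $u^{(k)}$ depends only on the spectrum, and $u^{(k)}$ is an equilibrium of $X_H$. By \eqref{eq:ff}, the linearized flow multiplies $d\xi_+$ by $e^{|\nu|^2t}$. Suppose that $H$ depended only on the actions of a canonical chart. By Lemma \ref{lem:division}, its flow would be $z\mapsto e^{it\beta(z)}z$ with $\beta$ analytic into real $\ell^\infty$. The linearized flow would then grow at most linearly in $t$, a contradiction.
\end{proof}

\section{Appendix: Auxiliary results}

\begin{Lem}\label{lem:kernel}
Let $1<t<\infty$. The norm on $\ell^t$ of a nonnegative matrix satisfying \eqref{eq:kernel} tends to zero with $\eta_0$.
\end{Lem}

\begin{proof}[Proof of Lemma \ref{lem:kernel}]
Consider the part of the matrix with $2^l\le\langle n-m\rangle<2^{l+1}$. Its column sums are at most $C(1+l)$, and its row sums are at most $C\min(\eta_0,2^{-al})$. By Schur's test its norm on $\ell^t$ is at most $C(1+l)^{1/t}\min(\eta_0,2^{-al})^{1-1/t}$. Sum over $l\ge0$ and use dominated convergence.
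\end{proof}

\begin{Lem}\label{lem:translation}
Let $1<t<\infty$. Let $\tau_h$ and $\tau_h'$ be groups of diagonal rotations of $\ell^t$ whose $n$th frequencies have modulus $2\pi|n|+O(1)$. Let $\Xi$ be a real analytic map from an invariant open set $U\subseteq\ell^t$ to $\ell^t$, with $\Xi\circ\tau_h=\tau_h'\circ\Xi$. Then $\Xi:U\cap\ell^{s,t}\to\ell^{s,t}$ is real analytic for all $s\ge0$.
\end{Lem}

\begin{proof}[Proof of Lemma \ref{lem:translation}]
It suffices to prove local boundedness near real points in the complexification. Write $s=j+\sigma$ with $j\in\Z$ and $0\le\sigma<1$. Let $\partial$ and $\partial'$ be the generators of the two groups. For $v\in\ell^{j,t}$ the curve $h\mapsto\tau_hv$ is $C^j$ in $\ell^t$. By the chain rule, $\partial'^{\,j}\Xi(v)$ is a finite sum of terms
\[
D^l\Xi(v)(\partial^{j_1}v,\dots,\partial^{j_l}v),\qquad j_1+\dots+j_l=j .
\]
Cauchy's estimates now settle the case $\sigma=0$. For small $h$ they also give, locally uniformly in $v$,
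\[
\|(\tau_h'-1)\partial'^{\,j}\Xi(v)\|_{\ell^t}\le C\sum_{l\le j}\|(\tau_h-1)\partial^lv\|_{\ell^t}.
\]
For $0<\sigma<1$ and fixed $h_0>0$, and for either group, $\|z\|_{\ell^{\sigma,t}}^t$ is comparable to
\[
\|z\|_{\ell^t}^t+\int_0^{h_0}\|(\tau_h-1)z\|_{\ell^t}^t\,h^{-1-\sigma t}\,dh .
\]
The claim follows by integration.
\end{proof}

\end{document}
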